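\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\Ch}{\mathfrak{C}}
\newcommand{\ap}{\mathscr{AP}}
\newcommand{\vep}{\varepsilon}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}

\title{\bf Sampling Polynomial Phase Functions: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferri, Galindo and G\'omez showed that a little more than logarithmically
many random points, taken from each of a sequence of long intervals,
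almost surely determine every uniform limit of linear combinations of
polynomial phase functions of bounded degree. We give a short proof that
uses Hoeffding's inequality, one integration by parts and Bohr's device of
raising an exponential sum to a high power. It shows that the random set
preserves the supremum norm, with no bound on the degrees. The companion
results on Bohr--dense sets of integers and on t--sets follow in the same
way. We also show that the two growth conditions in the theorem have to be
imposed along a common subsequence.
\end{abstract}
\maketitle

\section{Introduction}

An almost periodic function is determined by its values on any set that is
dense in the Bohr topology, and such a set can be very sparse. Random
selection is a convenient source of examples. It also produces sets that
determine more general signals, built from the exponentials
$e^{2\pi i p(t)}$ with $p$ a real polynomial.

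Katznelson \cite{katz73} obtained sparse Bohr--dense sets of integers by
choosing a few points at random from each of a sequence of long blocks; see
also \cite{kk07}. On the real line, Collet \cite{coll96} took one random
point from each of a sequence of windows of equal length, and Carlen and
Vilela Mendes \cite{cm09} studied the same scheme for polynomial phases.

Ferri, Galindo and G\'omez \cite[Theorem 4.2]{fgg} extended Katznelson's
construction to polynomial phases on $\R$. They choose $\ell_k$ points in
an interval of length $b_k$ contained in $[-t_k,t_k]$, and obtain a set of
uniqueness when $b_k$ and $\ell_k/\log t_k$ become large. Their proof looks
for sample points at which the members of a finite family of phases
simultaneously come close to prescribed values. It requires probability
estimates for such families, a multidimensional well--distribution theorem
for rationally independent polynomials, a reduction of arbitrary families
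to independent ones, and a passage from approximate matching to uniqueness.

In this paper we dispense with simultaneous approximation and treat one
phase at a time. The sample averages of each nonconstant phase tend to
zero. Hence a sum $P$ of $s$ terms is bounded on $\R$ by $s$ times its
supremum on the sample. The number of terms in $P^N$ grows only
polynomially with $N$, so taking $N$th roots removes the factor $s$. The
whole proof consists of Proposition \ref{power}, Lemmas \ref{osc} and
\ref{lln}, and the few lines that join them in Theorem \ref{main}. It
quotes only Hoeffding's inequality and the Borel--Cantelli Lemma.

The ingredients are classical, and only their combination is offered as
new. The use of high powers comes from Bohr's proof of Kronecker's theorem
\cite[\S 23.9]{hw}. Coefficients are estimated by sample averages in
\cite{cm09}, which follows \cite{coll96}. There the argument ends with an
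appeal to the uniqueness of a function with a given spectrum, a step that
Bohr's device makes unnecessary. Lemma \ref{lln} adapts the standard proof,
by an exponential inequality on a finite grid, that random sets of integers
are equidistributed; see Bourgain \cite[Proposition 8.2]{bour88}, Neuwirth
\cite{neuw99}, and Li, Queff\'elec and Rodr\'{\i}guez-Piazza
\cite[Section 3]{lqr02}.

One point in the statement needs care. In \cite{fgg} the growth conditions
are written as $\limsup b_k=\infty$ and $\ell_k\neq O(\log t_k)$. We take
them to hold along a common subsequence, which is how the proof in
\cite{fgg} uses them. If they are allowed to hold along unrelated
subsequences, the statement for $\R$ is false (Example \ref{example}).

In Section \ref{sec:t} we use the same argument to recover the Bohr--dense
t--sets of \cite{fgg}.

\subsection{Notation and terminology}

Throughout, $G$ is $\R$ or $\Z$, $\T$ is the unit circle, and $C(G,\T)$ is
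the group of continuous functions from $G$ to $\T$ under multiplication. We
write $\|f\|_E=\sup_{t\in E}|f(t)|$ for $E\subseteq G$. For $p\in\R[x]$ we
put $\psi_p(t)=e^{2\pi i p(t)}$. These \emph{polynomial phase functions}
form a subgroup $\Ch$ of $C(\R,\T)$, and those with $\deg p\leq n$ form a
subgroup $\Ch_n$.

For $\J\subseteq C(G,\T)$, the uniform closure of the linear span of $\J$
is denoted by $\ap_\J(G)$. Taking for $\J$ the group of characters gives
the space $\ap(G)$ of almost periodic functions. These are the restrictions
to $G$ of the continuous functions on the Bohr compactification $G^{\ap}$.

A \emph{random $\ell$--subset} of a bounded interval $I$ of $G$ is obtained
by drawing independent, uniformly distributed points of $I$ until $\ell$
different ones have appeared. In $\R$, where $I$ has positive length, this
almost surely takes $\ell$ draws. In $\Z$, where $\ell\leq|I|$, all
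$\ell$--subsets are equally likely by symmetry. In both cases the set
contains the first $\ell$ draws. When several subsets are chosen, all the
draws are independent.

\section{Averages and sets of uniqueness}

We work with a property stronger than uniqueness, because it passes at once
to uniform limits.

\begin{definition}
Let $\mathcal A$ be a vector space of bounded functions on $G$. A set
$\Lambda\subseteq G$ is a \emph{set of uniqueness} for $\mathcal A$ if no
nonzero member of $\mathcal A$ vanishes on $\Lambda$. It is \emph{norming}
for $\mathcal A$ if $\|f\|_\Lambda=\|f\|_G$ for every $f\in\mathcal A$.
\end{definition}

Norming sets are sets of uniqueness, and by Urysohn's Lemma a set of
uniqueness for $\ap(G)$ is dense in $G^{\ap}$.

By an \emph{average on $\Lambda$} we mean a functional
$M(f)=\frac1\ell\sum_{j=1}^{\ell}f(x_j)$, where the points
$x_1,\dots,x_\ell\in\Lambda$ need not be distinct.

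\begin{proposition}\label{power}
Let $\J$ be a subgroup of $C(G,\T)$ and let $\Lambda\subseteq G$. If there
are averages $M_k$ on $\Lambda$ such that $M_k(\phi)\to0$ for every
nonconstant $\phi\in\J$, then $\Lambda$ is norming for $\ap_\J(G)$.
\end{proposition}

\begin{proof}
Let $P=\sum_{j=1}^s\alpha_j\phi_j$ with $\phi_j\in\J$. We claim that
\begin{equation}\label{crude}
\|P\|_G\leq s\,\|P\|_\Lambda .
\end{equation}
Collecting proportional terms can only decrease $s$, so we may assume that
$\phi_i\overline{\phi_j}$ is nonconstant for $i\neq j$. Then
$\alpha_j=\lim_k M_k(P\overline{\phi_j})$. Thus
$|\alpha_j|\leq\|P\|_\Lambda$ for each $j$, and \eqref{crude} follows.

Now $P^N$ is a linear combination of the products
$\phi_1^{r_1}\cdots\phi_s^{r_s}\in\J$ with $0\leq r_j\leq N$, of which
there are at most $(N+1)^s$. Applying \eqref{crude} to $P^N$ and taking
$N$th roots gives
\[
\|P\|_G\leq (N+1)^{s/N}\,\|P\|_\Lambda .
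\]
Letting $N\to\infty$ we get $\|P\|_G=\|P\|_\Lambda$, and this equality is
preserved under uniform limits.
\end{proof}

\section{Phases on long intervals}

The expected values of our averages are controlled by the following
familiar estimate.

\begin{lemma}\label{osc}
For each nonconstant $p\in\R[x]$ there is a constant $C_p$ such that
$\left|\int_I\psi_p(t)\,dt\right|\leq C_p$ for every bounded interval
$I\subseteq\R$.
\end{lemma}

\begin{proof}
Choose $R>0$ so that $p'$ has no zeros in $U=\{t\colon|t|\geq R\}$. The
rational function $g=1/(2\pi i p')$ is bounded on $U$, and
$g'(t)=O(t^{-2})$ is integrable on $U$. Since $\psi_p=g\psi_p'$,
integration by parts gives
\[
\left|\int_u^v\psi_p(t)\,dt\right|\leq 2\|g\|_U+\int_U|g'(t)|\,dt
\qquad\text{whenever }[u,v]\subseteq U .
\]
The set $I\cap U$ consists of at most two intervals, and the rest of $I$
contributes at most $2R$.
\end{proof}

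On $\Z$, a nonconstant character is the restriction of some $\psi_p$ with
$p(t)=\tau t$ and $\tau\notin\Z$. Summing a geometric progression gives,
for every finite interval $I\subseteq\Z$,
\begin{equation}\label{geom}
\Bigl|\sum_{t\in I}e^{2\pi i\tau t}\Bigr|\leq\frac{2}{|1-e^{2\pi i\tau}|}.
\end{equation}

\section{Random sets of uniqueness}

Hoeffding's inequality \cite[Theorem 2]{hoef63} says that the arithmetic
mean $S$ of $\ell$ independent random variables with values in $[-1,1]$
satisfies $\P(|S-\E S|\geq\vep)\leq2e^{-\ell\vep^2/2}$ for every $\vep>0$.
For variables with values in $\T$ we apply it to the real and imaginary
parts, with $\vep/\sqrt2$ in place of $\vep$, and obtain
\begin{equation}\label{hoeff}
\P\left(|S-\E S|\geq\vep\right)\leq4e^{-\ell\vep^2/4}.
\end{equation}
This is strong enough to give a single null set for all polynomials.

\begin{lemma}\label{lln}
Suppose that $t_k\geq k$ and $\ell_k/\log t_k\to\infty$. For each $k$, let
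$M_k$ be the average over $\ell_k$ independent random points of
$[-t_k,t_k]$, with arbitrary distributions. Then, almost surely,
\[
D_k(p):=M_k(\psi_p)-\E M_k(\psi_p)\longrightarrow0
\qquad\text{for all }p\in\R[x].
\]
\end{lemma}

\begin{proof}
For $n\in\N$, let $Q_{n,k}$ be the set of polynomials of degree less than
$n$ whose coefficients lie in $[-n,n]$ and are integer multiples of
$t_k^{-n}$. It has at most $(3nt_k^n)^n$ elements, so \eqref{hoeff} gives
\[
\P\Bigl(\max_{q\in Q_{n,k}}|D_k(q)|\geq\frac1n\Bigr)
\leq4(3n)^n\,t_k^{n^2}\,e^{-\ell_k/(4n^2)}.
\]
For fixed $n$ and large $k$ we have $\ell_k\geq4n^2(n^2+2)\log t_k$, and
the right side is then at most $4(3n)^nk^{-2}$. By the Borel--Cantelli
Lemma it is almost sure that, for every $n$, the maximum is less than $1/n$
for all large $k$.

Fix such an outcome and a polynomial $p$. Let $n\in\N$ exceed the degree of
$p$ and the absolute values of its coefficients. Rounding the coefficients
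towards zero gives $q_k\in Q_{n,k}$ with $|p-q_k|\leq n/t_k$ on
$[-t_k,t_k]$. Hence $|D_k(p)-D_k(q_k)|\leq4\pi n/t_k$, and so
$\limsup_k|D_k(p)|\leq1/n$. Since $n$ can be taken arbitrarily large,
$D_k(p)\to0$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
For each $k\in\N$, let $\Lambda_k$ be a random $\ell_k$--subset of
$I_k=[a_k,a_k+b_k]\subseteq\R$, and put $t_k=\max(|a_k|,|a_k+b_k|)$.
Suppose that
\begin{equation}\label{growth}
b_k\to\infty\quad\text{and}\quad\frac{\ell_k}{\log t_k}\to\infty
\quad\text{along some common subsequence.}
\end{equation}
Then $\Lambda=\bigcup_k\Lambda_k$ is almost surely norming for
$\ap_{\Ch}(\R)$. In particular, it is almost surely a set of uniqueness for
all the spaces $\ap_{\Ch_n}(\R)$, $n\in\N$.
\end{theorem}

\begin{proof}
Discarding intervals only makes $\Lambda$ smaller. Since $t_k\geq b_k/2$,
we may therefore assume, after renumbering, that both limits in
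\eqref{growth} hold along the whole sequence and that $t_k\geq k$. Let
$M_k$ be the average over the first $\ell_k$ draws from $I_k$. For
nonconstant $p$, Lemma \ref{osc} gives
\[
|\E M_k(\psi_p)|=\frac1{b_k}\left|\int_{I_k}\psi_p(t)\,dt\right|
\leq\frac{C_p}{b_k}\longrightarrow0 .
\]
By Lemma \ref{lln}, almost surely $M_k(\psi_p)\to0$ for all nonconstant
$p$. Proposition \ref{power}, with $\J=\Ch$, finishes the proof.
\end{proof}

The inclusion $\ap(\R)\subseteq\ap_{\Ch}(\R)$ gives the density statement
\cite[Theorem 4.3]{fgg}.

\begin{theorem}
Under the hypotheses of Theorem \ref{main}, the set $\Lambda$ is almost
surely dense in $\R^{\ap}$.
\end{theorem}

For the integers \cite[Theorem 4.4]{fgg} no condition on the lengths is
needed, because an interval with many points is long.

\begin{theorem}\label{integers}
For each $k\in\N$, let $\Lambda_k$ be a random $\ell_k$--subset of a finite
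interval $I_k\subseteq\Z$, and put $t_k=\max_{t\in I_k}|t|$. If $t_k\geq k$
and $\ell_k\neq O(\log t_k)$, then $\bigcup_k\Lambda_k$ is almost surely
dense in $\Z^{\ap}$.
\end{theorem}

\begin{proof}
Pass to a subsequence along which $\ell_k/\log t_k\to\infty$. Then
$|I_k|\geq\ell_k\to\infty$. Let $M_k$ be the average over the first
$\ell_k$ draws from $I_k$. By \eqref{geom} and Lemma \ref{lln}, almost
surely $M_k(\chi)\to0$ for all nonconstant characters $\chi$ of $\Z$, and
Proposition \ref{power} applies.
\end{proof}

Only the first $\ell_k$ draws were used, so under \eqref{growth} this proof
also covers the choice of $\ell_k$ integers with repetitions allowed.

We close the section by comparing \eqref{growth} with the conditions
\begin{equation}\label{printed}
t_k\geq k,\qquad\limsup b_k=\infty,\qquad\ell_k\neq O(\log t_k)
\end{equation}
stated in \cite[Theorem 4.2]{fgg}. They imply \eqref{growth} if the lengths
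$b_k$ increase, as in the introduction of \cite{fgg}, and more generally if
either $b_k$ or $\ell_k/\log t_k$ tends to infinity. In Step 3 of the proof
in \cite{fgg}, a lemma that assumes unbounded lengths is applied to the
intervals whose ratio $\ell_k/\log t_k$ exceeds a threshold, and the
threshold is arbitrarily large. That proof therefore relies on
\eqref{growth} too. The next example shows that \eqref{printed} alone is
not enough.

\begin{example}\label{example}
For even $k$ let $I_k=[k+\frac14,k+\frac34]$ and $\ell_k=k$. For odd $k$
let $I_k=[3^k,2\cdot3^k]$ and $\ell_k=1$, and write $\Lambda_k=\{x_k\}$.
Then \eqref{printed} holds. We show that $\Lambda$ is never a set of
uniqueness for $\ap(\R)=\ap_{\Ch_1}(\R)$.

The function $h(t)=\max(\cos2\pi t,0)$ vanishes on $I_k$ for even $k$. For
odd $k$, the set $Z_k=\{\theta\in\R\colon h(\theta x_k)=0\}$ consists of
closed intervals of length $1/(2x_k)$ repeated with period $1/x_k$. Since
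$x_{k+2}\geq3x_k$, each interval of $Z_k$ contains an interval of
$Z_{k+2}$. By compactness some $\theta$ belongs to $Z_k$ for all odd $k$.
The function $f(t)=h(t)h(\theta t)$ is almost periodic, being a product of
two continuous periodic functions. It vanishes on $\Lambda$, and $f(0)=1$.
\end{example}

\section{Bohr--dense t--sets}\label{sec:t}

A set $E\subseteq G$ is a \emph{t--set} if $E\cap(E+g)$ is bounded for each
nonzero $g\in G$. The following result is \cite[Theorem 5.5]{fgg}. Its
parameters satisfy $\ell_k=O(\log t_k)$, so it is not a special case of
Theorem \ref{main} or Theorem \ref{integers}. Lemma \ref{lln}, however,
allows us to average over several intervals at once.

\begin{theorem}
Let $G$ be $\R$ or $\Z$, let $L_k=(k!)^4$, and let $\Lambda_k$ be a random
$k$--subset of $I_k=[L_k,2L_k]\cap G$. Then $\Lambda=\bigcup_k\Lambda_k$ is
almost surely a t--set that is dense in $G^{\ap}$.
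\end{theorem}

\begin{proof}
Take the first $j$ draws from $I_j$ for each $j$ with $k<j\leq2k$, and let
$M_k$ be the average over all these points. There are at least $k^2$ of
them, they lie in $[0,2L_{2k}]$, and $\log(2L_{2k})=O(k\log k)$. Thus Lemma
\ref{lln} applies. Each point is uniformly distributed on an interval of
length at least $L_k$, so $\E M_k(\chi)\to0$ for every nonconstant
character $\chi$, by Lemma \ref{osc} or by \eqref{geom}. Proposition
\ref{power} now gives almost sure density.

The probability that two of the first $k$ draws from $I_k$ are at distance
at most $k$ does not exceed $k^2(2k+1)/L_k$, which is summable. Almost
surely, then, for all large $k$ these draws are more than $k$ apart, and in
particular they make up $\Lambda_k$. Since also $L_{k+1}-2L_k\to\infty$,
the gaps between consecutive points of $\Lambda$ tend to infinity. Hence
$\Lambda\cap(\Lambda+g)$ is finite for every $g\neq0$.
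\end{proof}

\end{document}
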